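\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[width=16cm,height=22cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LX}{\mathsf{L}X}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\TO}{\mathsf{T}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Ch}{\mathrm{Ch}}
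\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pf}{pf}

\title{The fermionic integral at Brownian loops\\ and the loop space Chern character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hanisch and Ludewig assigned a top degree component to $e^{-\omega}\wedge\theta$, where $\omega$ is the canonical two-form on the loop space of a spin manifold and $\theta$ is a product of square-integrable one-forms, and expressed it as a spinor supertrace. We obtain this component as a limit of finite-dimensional ones and prove the formula for all forms whose kernel is a measure. This regularity is optimal in the H\"older scale. We then determine the top degree at Brownian loops for all entire iterated integrals. Here the formula acquires a contact term, which differs from the Stratonovich correction. As a consequence, the resulting path integral equals the Chern character of G\"uneysu and Ludewig on all entire iterated integrals.
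\end{abstract}

\section{Introduction}

To integrate a differential form over an oriented Riemannian manifold, one extracts its top degree component and integrates this function against the volume measure. Atiyah \cite{Atiyah} explained the index theorem by formally integrating $e^{-S-\omega}$ over the loop space $\LX=C^\infty(\T,X)$, $\T=\R/\Z$, of an $n$-dimensional spin manifold $X$. Here $S$ is the energy and
\[
 \omega(V,W)=\int_\T\langle V,\nabla_{\dot\gamma}W\rangle\,\dd t .
\]
The Wiener measure takes care of the second step. The first was carried out by Hanisch and Ludewig \cite{HL1}, building on work of Lott \cite{Lott}. For square-integrable one-forms $\theta_1,\dots,\theta_N$ at a smooth loop $\gamma$, they define the top degree of $e^{-\omega}\wedge\theta_1\wedge\dots\wedge\theta_N$ by analogy with a finite-dimensional Pfaffian identity, and they prove that
\begin{equation}\label{HL}
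 [e^{-\omega}\wedge\theta_1\wedge\dots\wedge\theta_N]_\tp
 =\sum_{\sigma\in S_N}\sgn(\sigma)\int_{\Delta_N}\str\bigl(\cc(\theta_{\sigma_1}(\tau_1))\cdots\cc(\theta_{\sigma_N}(\tau_N))\,h\bigr)\dd\tau .
\end{equation}
Here $\Delta_N=\{0\le\tau_1\le\dots\le\tau_N\le1\}$, everything is written in a parallel frame, $h$ is the spinor holonomy, and Clifford multiplication is scaled so that $\cc(\xi)^2=-\frac12|\xi|^2$.

The forms of geometric interest, such as Chen's iterated integrals, are not of this type: their kernels are concentrated on diagonals. They also involve the velocity $\dot\gamma$, which exists only on a Wiener null set. In this paper we address both points.

Our starting point is that the Pfaffian line at $\gamma$ is made from the lines $\Lambda^\tp E_\kappa'$, where $E_\kappa$ is the finite-dimensional space of vector fields along $\gamma$ with frequencies at most $\kappa$. So for any form $\theta$ one may try to set
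\begin{equation}\label{limit}
 [e^{-\omega}\wedge\theta]_\tp=\lim_{\kappa\to\infty}\bigl[(e^{-\omega}\wedge\theta)|_{E_\kappa}\bigr]_\tp .
\end{equation}
We say that $\theta$ has \emph{order zero} if its distributional kernel is a measure. Such a form has a total variation norm $\|\theta\|$ and a time-ordered Clifford product $\TO(\theta)\in\Cl_n$; see \S\ref{PrelimI}.

\begin{theorem}\label{ThmA}
Let $\gamma$ be a smooth loop in a spin manifold or, more generally, a continuous loop equipped with a parallel transport. Let $\theta=\sum_{N\ge0}\theta_N$, where $\theta_N$ is an $N$-form of order zero at $\gamma$ and $\sum_N2^N\|\theta_N\|<\infty$. Then the limit \eqref{limit} exists, and in the trivialization given by the spin structure,
\begin{equation}\label{formulaA}
 [e^{-\omega}\wedge\theta]_\tp=\str\bigl(\TO(\theta)\,h\bigr).
\end{equation}
On the other hand, at every smooth loop there is a homogeneous form whose kernel lies in the dual of $C^\beta$ for all $\beta>0$ and for which \eqref{limit} diverges.
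\end{theorem}

For products of square-integrable one-forms, \eqref{formulaA} is \eqref{HL}. At smooth loops the theorem also covers the iterated integrals \cite{GJP}
\begin{equation}\label{rho}
 \rho(\vt_1,\dots,\vt_N)=\int_{\Delta_N}\bigwedge_{a=1}^N\bigl(\iota_{\dot\gamma}\vt_a'(\tau_a)-\vt_a''(\tau_a)\bigr)\dd\tau ,
\end{equation}
where $\vt_a=\vt_a'+\dd t\wedge\vt_a''$ with $\vt_a',\vt_a''\in\Omega(X)$, and $(\tau)$ denotes pullback under evaluation at $\tau$. For these, \eqref{formulaA} is the formula on which the path integral of \cite{HL2} is based.

Now let $X$ be closed and let $\W$ be the Wiener measure on continuous loops. There is a rotation-equivariant smoothing map $R_\eps$ from an open set $\mathcal U_\eps$ of continuous loops to $\LX$, and these sets exhaust the measure as $\eps\to0$ (\S\ref{PrelimII}). The pullback of any homogeneous form along $R_\eps$ has order zero. So by Thm.~\ref{ThmA},
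\[
 q_\eps(\theta)=1_{\mathcal U_\eps}\cdot[e^{-\omega}\wedge R_\eps^*\theta]_\tp
\]
is defined at $\W$-almost every loop. To describe its limit, put
\begin{equation}\label{coeff}
\begin{gathered}
 A_j(\vt)=\cc(\iota_j\vt')\quad(1\le j\le n),\qquad A_0(\vt)=\cc\Bigl(\tfrac12\sum_j\iota_j\nabla_j\vt'-\vt''\Bigr),\\
 F(\vt_1,\vt_2)=(-1)^{|\vt_1'|}\bigl(\cc(\vt_1')\cc(\vt_2')-\cc(\vt_1'\wedge\vt_2')\bigr).
\end{gathered}
\end{equation}
These are evaluated at $\gamma(t)$ in the stochastic parallel frame. Let $w$ be the anti-development of $\gamma$. Define $\Cl_n$-valued processes by $Y_t(\emptyset)=1$ and, for $N\ge1$, by the It\^o equations
\begin{equation}\label{SDE}
\begin{aligned}
 \dd Y_t(\vt_1,\dots,\vt_N)={}&Y_t(\vt_1,\dots,\vt_{N-1})\Bigl(\sum_{j=1}^nA_j(\vt_N)\,\dd w_j+A_0(\vt_N)\,\dd t\Bigr)\\
 &+Y_t(\vt_1,\dots,\vt_{N-2})\,F(\vt_{N-1},\vt_N)\,\dd t
\end{aligned}
\end{equation}
with initial value zero. The last term is absent if $N=1$. Our main result is the following.

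\begin{theorem}\label{ThmB}
Let $X$ be a closed spin manifold and $1\le p<\infty$. There are constants $C$, $C_N$ such that for $0<\eps\le\frac18$ and all $\vt_1,\dots,\vt_N$ of $C^2$-norm at most one,
\begin{align}
 \bigl\|q_\eps(\rho(\vt_1,\dots,\vt_N))\bigr\|_{L^p(\W)}&\le C^{N+1}/\sqrt{N!},\label{B1}\\
 \bigl\|q_\eps(\rho(\vt_1,\dots,\vt_N))-\str\bigl(Y_1(\vt_1,\dots,\vt_N)\,h\bigr)\bigr\|_{L^p(\W)}&\le C_N\sqrt\eps .\label{B2}
\end{align}
For every entire chain $c$, we have $q_\eps(\rho(c))\to\str(Y_1(c)h)$ in $L^p(\W)$ as $\eps\to0$.
\end{theorem}

In particular, the limit does not depend on the choices made in defining $R_\eps$.

In \cite{HL2}, the formula for smooth loops is carried over to Brownian loops by reading its integrals in the Stratonovich sense. The resulting path integral is compared there with the Chern character $\Ch$ of G\"uneysu and Ludewig \cite{GL}, which is supersymmetric and satisfies the localization formula. The authors note that one would like the two to be equal, but find that they agree only on a subset of the iterated integrals. They suggest that the singularities of the fermionic integral are responsible. Thm.~\ref{ThmB} confirms this: the contact term $F$ is not the Stratonovich correction (Remark~\ref{RemStrat}). With the correct term, the discrepancy disappears.

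\begin{corollary}\label{CorC}
For every entire chain $c$,
\[
 \lim_{\eps\to0}\int q_\eps(\rho(c))\,\exp\Bigl(-\frac18\int_\T\mathrm{scal}(\gamma(t))\,\dd t\Bigr)\dd\W(\gamma)=\Ch(c).
\]
\end{corollary}

The Wiener measure and the scalar curvature factor are taken over from \cite{HL2}. We make no claim about integrals over finite-dimensional submanifolds of $\LX$.

\medskip

The closest work on the stochastic side is that of G\"uneysu and Miehe \cite{GM}, who extend \cite{BG} and represent $\Ch$ by iterated It\^o integrals. Their formula is essentially the Wiener integral of our limit. There, $F$ is imported from the definition of $\Ch$; what is new here is that it arises from the top degree of the differential form $\rho(c)$. Fine and Sawin \cite{FS} construct the path integral for particular integrands by time slicing. That products of $\delta$ and sign functions depend on how bosons and fermions are regularized is well known in perturbative worldline calculations \cite{BCZ,BvN}, and this is the mechanism behind Lemma~\ref{LemCluster}. Thm.~\ref{ThmB} is a theorem of Wong--Zakai type; see \cite[Ch.~VI, \S7]{IW} for the classical case. The proof of Lemma~\ref{LemBound} combines the usual Gram estimate \cite{FKT} with the observation of Pedra and Salmhofer \cite{PS} that time ordering yields determinant bounds where the Gram estimate fails.

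\medskip

After two preliminary subsections, we prove Thm.~\ref{ThmA} in \S\ref{SecTop}. The proof does not use \eqref{HL}. In \S\ref{SecContact} we study the smoothed forms on time intervals of length comparable to $\eps$ and compute the contact term. In \S\ref{SecMain} we assemble these estimates to prove Thm.~\ref{ThmB} and Cor.~\ref{CorC}.

\subsection{Preliminaries I: Forms of Order Zero}\label{PrelimI}

\paragraph{Clifford algebra.} We identify $\R^n$ with its dual. The real Clifford algebra $\Cl_n$ is generated by elements $\cc(\xi)$ with $\cc(\xi)\cc(\xi')+\cc(\xi')\cc(\xi)=-\langle\xi,\xi'\rangle$. We extend $\cc$ to a linear isomorphism $\Lambda\R^n\to\Cl_n$ by $\cc(e_I)=\cc(e_{i_1})\cdots\cc(e_{i_k})$ for $I=\{i_1<\dots<i_k\}$. The supertrace $\str(a)$ is the coefficient of $\cc(e_1)\cdots\cc(e_n)$ in $a$; it is graded cyclic. Let $|a|$ be the operator norm of left multiplication by $a$. Then $|\cc(\xi)|\le|\xi|$ and $|\str a|\le2^{n/2}|a|$.

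\paragraph{Parallel frames.} A parallel transport along a continuous loop $\gamma$ is given by a continuous lift $(\tilde u_t)_{0\le t\le1}$ to the spin structure, up to a constant element of $\mathrm{Spin}_n$. For smooth loops we take the horizontal lift. Let $u_t:\R^n\to T_{\gamma(t)}X$ be the underlying frames. Define $h\in\mathrm{Spin}_n$ by $\tilde u_0=\tilde u_1h$, and let $\bar h\in\mathrm{SO}_n$ be its image. Writing $V=uv$ identifies continuous vector fields along $\gamma$ with continuous maps $v:\R\to\R^n$ such that $v(t+1)=\bar hv(t)$. Then $\nabla=\nabla_{\dot\gamma}$ becomes $\dd/\dd t$, which makes sense of $\nabla$ and $\omega$ for non-smooth $\gamma$ too.

\paragraph{Time ordering.} For $\eta\in\Lambda\R^n$, let $\eta[t]$ be its pullback under $v\mapsto v(t)$. An $N$-form has order zero if it can be written as
\begin{equation}\label{orderzero}
 \theta=\int\xi_1[\tau_1]\wedge\dots\wedge\xi_N[\tau_N]\,\dd\mu(\tau,\xi)
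\end{equation}
with a finite signed measure $\mu$ on $([0,1)\times S^{n-1})^N$. Let $\|\theta\|$ be the infimum of the total variations of such $\mu$. For inhomogeneous forms we add the norms of the components, so that $\|\theta\wedge\theta'\|\le\|\theta\|\|\theta'\|$. We say that $\theta$ is \emph{supported} in a set if $\mu$ can be chosen such that all $\tau_a$ lie in that set.

Let $S_\tau$ be the set of $\sigma\in S_N$ with $\tau_{\sigma_1}\le\dots\le\tau_{\sigma_N}$, and put
\begin{equation}\label{defT}
 \TO\bigl(\xi_1[\tau_1]\wedge\dots\wedge\xi_N[\tau_N]\bigr)=\frac1{|S_\tau|}\sum_{\sigma\in S_\tau}\sgn(\sigma)\,\cc(\xi_{\sigma_1})\cdots\cc(\xi_{\sigma_N}).
\end{equation}
This is bounded and Borel in $\tau$, multilinear in $\xi$, and alternating in the pairs $(\tau_a,\xi_a)$. Its integral against $\mu$ therefore depends only on the kernel of $\theta$, and defines $\TO(\theta)$. We write $\B(\theta)=\str(\TO(\theta)h)$.

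\begin{lemma}\label{LemT}
\textup{(i)} We have $|\TO(\theta)|\le\|\theta\|$ and $\TO(\eta[t])=\cc(\eta)$.

\textup{(ii)} If $\theta$ is supported at strictly earlier times than $\theta'$, then $\TO(\theta\wedge\theta')=\TO(\theta)\TO(\theta')$.

\textup{(iii)} Let $\beta$ be supported in an interval $I\subset[0,1)$, and $\theta,\theta'$ in its complement. Then $\TO(\theta\wedge\beta\wedge\theta')$ does not change if $\beta$ is replaced by $\eta[t]$, where $t\in I$ and $\cc(\eta)=\TO(\beta)$.
\end{lemma}

\begin{proof}
Parts (i) and (ii) are immediate from \eqref{defT}. Since $\TO$ preserves parity, in (iii) we may assume that $\beta$ is even or odd and that $\theta,\theta'$ are monomials as in \eqref{defT}. Move the factors earlier than $I$ to the left of $\beta$ and the others to the right, and apply (ii).
\end{proof}

\subsection{Preliminaries II: Brownian Loops}\label{PrelimII}

In this subsection $X$ is closed. We refer to \cite{Hsu} for stochastic parallel transport.

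\paragraph{The Wiener measure.} Let $p_t$ be the heat kernel of Brownian motion on $X$. The measure $\W=\int_Xp_1(x,x)\,\mathbb P^{x,x}\dd x$, where $\mathbb P^{x,x}$ is the law of the bridge, is finite and rotation invariant. The restriction of the loop to an arc of length $T\le\frac34$ has the density $p_{1-T}(x_T,x_0)$ with respect to Brownian motion started from the volume measure. This density is bounded. Hence:
\begin{equation}\label{arc}
\parbox{13cm}{\itshape $L^p$ bounds for functions of a Brownian path of duration at most $\frac34$ hold, up to a constant factor, for every such arc of the loop under $\W$.}
\end{equation}
Let $Y_{s,t}$ denote the solution of \eqref{SDE} started at time $s$. Both sides of Chen's identity
\begin{equation}\label{Chen}
 Y_{r,t}(\vt_1,\dots,\vt_N)=\sum_{k=0}^NY_{r,s}(\vt_1,\dots,\vt_k)\,Y_{s,t}(\vt_{k+1},\dots,\vt_N)
\end{equation}
solve the same equations for $t\ge s$, so it holds. By \eqref{arc} and \eqref{Chen}, the parallel transport and $Y_1=Y_{0,1}$ are defined $\W$-almost everywhere. A change of the initial frame acts on $\Cl_n$ by an isometric automorphism. The norms of the $\Cl_n$-valued quantities that we attach to an arc are therefore functions of that arc alone, and \eqref{arc} applies to them.

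\paragraph{Smoothing.} Embed $X$ isometrically in some $\R^m$. Let $U$ be a tubular neighborhood so thin that the nearest point projection $\pr$ is smooth near $\overline U$. Fix $0\le\phi\in C_c^\infty(-\frac12,\frac12)$ of integral one, let $\phi_\eps(t)=\eps^{-1}\phi(t/\eps)$, and write $f^\eps=\phi_\eps*f$. Put
\[
 \mathcal U_\eps=\{\gamma:\gamma^\eps(\T)\subset U\},\qquad R_\eps\gamma=\pr\circ\gamma^\eps .
\]
The differential of $R_\eps$ is $V\mapsto\dd\pr(V^\eps)$. Hence $R_\eps^*\theta$ has a continuous kernel for every $\theta\in\Omega^N(\LX)$.

For a form $\vt$ on $X$, let $\tilde\vt=\chi\cdot\pr^*\vt$, where $\chi$ is a fixed cutoff function equal to one on $U$. Given $\vt_1,\dots,\vt_N$, define forms of order zero by
\begin{equation}\label{alpha}
 \alpha_a(t)(v_1,v_2,\dots)=\bigl(\iota_{\dot\gamma^\eps(t)}\tilde\vt_a'-\tilde\vt_a''\bigr)_{\gamma^\eps(t)}\bigl((uv_1)^\eps(t),(uv_2)^\eps(t),\dots\bigr).
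\end{equation}
The form $\alpha_a(t)$ is supported in $(t-\frac\eps2,t+\frac\eps2)$ and only involves $\gamma$ and $u$ on this interval. On $\mathcal U_\eps$ we have
\begin{equation}\label{Theta}
 R_\eps^*\rho(\vt_1,\dots,\vt_N)=\Theta,\qquad\text{where}\quad\Theta=\int_{\Delta_N}\alpha_1(\tau_1)\wedge\dots\wedge\alpha_N(\tau_N)\,\dd\tau .
\end{equation}

\paragraph{Entire chains.} An \emph{entire chain} is a series $c=\sum_i(\vt^i_1,\dots,\vt^i_{N_i})$ such that
\[
 \sum_i\frac{r^{N_i}}{\sqrt{N_i!}}\prod_a\|\vt_a^i\|_{C^2}<\infty\qquad\text{for all }r>0.
\]
This is the growth condition of \cite{GL}, imposed only for multiples of the $C^2$-norm. We extend $\rho$, $Y$ and $\Ch$ termwise. The form $\Theta$ has degree at most $nN$ and norm at most $C_\eps^N\prod_a\|\vt_a\|_{C^0}/N!$. So $R_\eps^*\rho(c)$ satisfies the hypothesis of Thm.~\ref{ThmA}, and $q_\eps(\rho(c))$ may be computed termwise.

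\section{The Top Degree as a Limit}\label{SecTop}

In this section we fix a loop with parallel transport and prove Thm.~\ref{ThmA}. We identify vector fields with one-forms using the $L^2$ scalar product.

\paragraph{The Pfaffian line.} Let $E_\kappa$ be the sum of the eigenspaces of $-\nabla^2$ with eigenvalue at most $\kappa^2$, and $P_\kappa$ the orthogonal projection onto it. Thus $E_0$ consists of the constant maps to the fixed space of $\bar h$. The Pfaffian line is obtained by identifying the lines $\Lambda^\tp E_\kappa'$ with $\Lambda^\tp E_0'$ via
\[
 \Lambda^\tp E_0'\ni\eta\longmapsto\eta\wedge[e^{-\omega}|_{E_\kappa\ominus E_0}]_\tp .
\]
The spin structure trivializes it by $\eta\mapsto\str(\cc(\eta)h)$. To see that this map is non-zero, write
\[
 h=\pm\prod_j\bigl(\cos\pi\alpha_j+2\sin(\pi\alpha_j)\,\cc(e_{2j-1})\cc(e_{2j})\bigr),\qquad\alpha_j\notin\Z,
\]
in a suitable orthonormal basis of $E_0^\perp\subset\R^n$. Then $\str(\cc(\eta)h)=\pm\prod_j2\sin\pi\alpha_j$ if $|\eta|=1$. Up to sign conventions, this is the trivialization of \cite[\S3]{HL1}. We denote by $\B_\kappa(\theta)\in\R$ the image of $[(e^{-\omega}\wedge\theta)|_{E_\kappa}]_\tp$ under it.

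\begin{proposition}\label{PropExact}
For $\theta\in\Lambda E_\kappa'$, we have $\B_\kappa(\theta)=\B(\theta)$.
\end{proposition}

\begin{proof}
We show that both functionals satisfy the Schwinger--Dyson equation
\begin{equation}\label{SD}
 \mathsf{L}(\dot v\wedge\theta)=-\mathsf{L}(\iota_v\theta),\qquad v\in E_\kappa .
\end{equation}
For $\B_\kappa$, it holds because $\iota_v(e^{-\omega}\wedge\theta)=e^{-\omega}\wedge(\dot v\wedge\theta+\iota_v\theta)$ has no component of top degree. For $\B$, it suffices to take $\theta=\xi_1[\tau_1]\wedge\dots\wedge\xi_N[\tau_N]$ with $0=\tau_0<\tau_1<\dots<\tau_{N+1}=1$. With $\psi_a=\cc(\xi_a)$,
\[
 \B(\dot v\wedge\theta)=\sum_{k=0}^N(-1)^k\str\bigl(\psi_1\cdots\psi_k\,\cc\bigl(v(\tau_{k+1})-v(\tau_k)\bigr)\,\psi_{k+1}\cdots\psi_N\,h\bigr).
\]
For $1\le k\le N$, the two terms containing $v(\tau_k)$ combine to an anticommutator with $\psi_k$, and these contributions add up to $-\B(\iota_v\theta)$. The terms containing $v(0)$ and $v(1)$ cancel, by $\cc(v(1))h=h\cc(v(0))$ and graded cyclicity.

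Since $\nabla E_\kappa=E_\kappa\ominus E_0$, equation \eqref{SD} determines a functional from its restriction to $\Lambda E_0'$, by induction on the degree. For $\eta\in\Lambda E_0'$ we have $\TO(\eta)=\cc(\eta)$, because orthogonal vectors anticommute. As $h$ lies in the Clifford algebra of $E_0^\perp$, only the top degree part of $\eta$ contributes to $\B(\eta)$. Thus $\B(\eta)=\B_\kappa(\eta)$.
\end{proof}

\paragraph{Wick's formula.} For one-forms $\theta_a$ and a skew-symmetric operator $Q$ on $E_\kappa$, put
\begin{equation}\label{Wick}
 W_Q(\theta_1\wedge\dots\wedge\theta_N)=\sum_{I\subset\{1,\dots,N\}}\epsilon_I\,\B\Bigl(\bigwedge_{a\in I}P_0\theta_a\Bigr)\pf\bigl(\langle\theta_a,Q\theta_b\rangle\bigr)_{a,b\notin I},
\end{equation}
where $\epsilon_I$ is the sign of the shuffle $(I,I^c)$ and the $\theta_a$ are restricted to $E_\kappa$. Let $G_\kappa$ be the inverse of $\nabla$ on $E_\kappa\ominus E_0$, extended by zero. By the row expansion of the Pfaffian, $W_{G_\kappa}$ satisfies \eqref{SD}. It agrees with $\B_\kappa$ on $\Lambda E_0'$, so $\B_\kappa=W_{G_\kappa}$. For square-integrable $\theta_a$, letting $\kappa\to\infty$ replaces $G_\kappa$ by the Green operator and gives the Pfaffian expression used as the definition in \cite{HL1}.

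\begin{lemma}\label{LemPointwise}
If $\theta=\xi_1[\tau_1]\wedge\dots\wedge\xi_N[\tau_N]$ with arbitrary $\tau_a\in[0,1)$, then $\B_\kappa(\theta)\to\B(\theta)$.
\end{lemma}

\begin{proof}
On the eigenspace of $\bar h$ with eigenvalue $e^{2\pi i\alpha}$, the kernel of $G_\kappa$ is
\[
 g_\kappa(s,t)=\sum_{\nu\in2\pi(\alpha+\Z),\ 0<|\nu|\le\kappa}\frac{e^{i\nu(s-t)}}{i\nu}.
\]
Up to an absolutely convergent series and terms of size $O(1/\kappa)$, this is $e^{2\pi i\alpha r}$ times a symmetric partial sum of $\sum_{k\ne0}e^{2\pi ikr}/2\pi ik=\frac12\sgn(r)-r$, where $r=s-t\in(-1,1)$. Hence $g_\kappa$ converges boundedly, at every point, to
\[
 g(s,t)=\tfrac12\sgn(s-t)\mathbf 1+g_0(s,t),\qquad g_0\text{ continuous},\quad\sgn(0)=0 .
\]
So $\B_\kappa(\theta)$ converges boundedly to the expression $W(\tau,\xi)$ obtained from \eqref{Wick} by inserting $\langle\xi_a,g(\tau_a,\tau_b)\xi_b\rangle$.

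For square-integrable one-forms, Prop.~\ref{PropExact} gives $\B_\kappa(\bigwedge\theta_a)=\B(\bigwedge P_\kappa\theta_a)\to\B(\bigwedge\theta_a)$. It follows that $W(\tau,\xi)=\B(\theta)$ for almost all $\tau$, and by continuity whenever the $\tau_a$ are distinct.

For general $\tau$, the number $\B(\theta)$ is by definition the average over $\sigma\in S_\tau$ of its limits from the chambers $\{\tau'_{\sigma_1}<\dots<\tau'_{\sigma_N}\}$. The same holds for $W$. Indeed, $W$ is a sum of continuous functions times products of factors $\sgn(\tau_a-\tau_b)$ over disjoint pairs. If $\tau_a=\tau_b$ for one of these pairs, exchanging $a$ and $b$ is an involution of $S_\tau$ that reverses the limit of this factor and fixes the others. The average of the product is then zero, which is its value at $\tau$.
\end{proof}

\begin{lemma}\label{LemBound}
For $\kappa\ge2\pi$ and every $N$-form of order zero, $|\B_\kappa(\theta)|\le2^{n/2}\,2^N\|\theta\|$.
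\end{lemma}

\begin{proof}
We may take $\theta=\bigwedge\theta_a$ with $\theta_a=\xi_a[\tau_a]$ and $|\xi_a|=1$. Let $M=(1-|\nabla|/\kappa)_+$. This operator is the average of the translations $e^{s\nabla}$ against the Fej\'er kernel on $\R$, which is a probability density. Hence $\|M\theta_a\|\le1$. Also $M\theta_a\in E_\kappa$ and $P_0M=P_0$. Split $G_\kappa=MG_\kappa M+Q$. The addition formula for Pfaffians, applied to \eqref{Wick}, and Prop.~\ref{PropExact} give
\[
 \B_\kappa(\theta)=\sum_{J\subset\{1,\dots,N\}}\pm\,\B\Bigl(\bigwedge_{a\in J}M\theta_a\Bigr)\pf\bigl(\langle\theta_a,Q\theta_b\rangle\bigr)_{a,b\notin J}.
\]
The first factor has modulus at most $2^{n/2}$. Next, $Q=G_\kappa(1-M^2)$ has operator norm at most $2/\kappa$, and counting frequencies gives $\|P_\kappa\theta_a\|_{L^2}^2\le\kappa/\pi+1$. The product of these two bounds is at most $3/\pi<1$. By Gram's inequality $|\det(\langle f_a,f_b'\rangle)|\le\prod_a\|f_a\|\|f_a'\|$, each Pfaffian has modulus at most one.
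\end{proof}

\begin{proof}[Proof of Thm.~\ref{ThmA}]
Formula \eqref{formulaA} follows from Lemmas~\ref{LemPointwise} and \ref{LemBound} by dominated convergence, first in \eqref{orderzero} and then in the sum over $N$.

For the last statement, let $\omega_0(v,v')=\langle v,\nabla|\nabla|^{-1}v'\rangle_{L^2}$, where the operator is zero on $E_0$. On each eigenspace of $\bar h$, its kernel is a smooth multiple of the principal value of $\cot\pi(s-t)$, plus a bounded function. It is therefore continuous on every $C^\beta$. Let $0\ne\eta\in\Lambda^\tp E_0'$, so that $\B(\eta)\neq0$. The space $E_\kappa\ominus E_0$ is an orthogonal sum of planes on which $\nabla$ has eigenvalues $\pm i\nu$, $\nu>0$, and on such a plane $\omega_0=\omega/\nu$. Thus $\B_\kappa(e^{s\omega_0}\wedge\eta)=\B(\eta)\prod_\nu(1-s/\nu)$. The coefficient of $s$ is $\B_\kappa(\omega_0\wedge\eta)=-\B(\eta)\sum_{\nu\le\kappa}\nu^{-1}$, which diverges.
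\end{proof}

\section{The Contact Term}\label{SecContact}

In this section, we replace the loop by a Brownian motion $x_t$ in $X\subset\R^m$ with arbitrary initial law, horizontal frame $u_t$ and anti-development $w_t$. The forms \eqref{alpha} and the map $\TO$ are defined as before, now on an interval of times. Throughout, $\|\vt_a\|_{C^2}\le1$ and $p\ge2$. Constants $C$ depend only on $p$, $X$ and the choices in \S\ref{PrelimII}.

\paragraph{Cells.} Let $L\ge8$ be the largest even integer not exceeding $1/\eps$, and $\delta=1/L$. Then $\eps\le\delta\le2\eps$. Define
\[
 J_i=[(i-1)\delta,i\delta),\qquad s_i=(i-\tfrac32)\delta,\qquad \ell_i=\sqrt\delta+\operatorname{osc}_{[s_i,s_{i+2}]}x .
\]
We start the motion at time $s_1$, and let $\G_i$ be its $\sigma$-algebra up to time $s_i$. For $t$ in the \emph{cell} $J_i$, the form $\alpha_a(t)$ is supported in $(s_i,s_{i+2})$ and is $\G_{i+2}$-measurable. Since $|\dot x^\eps(t)|\le C\ell_i/\delta$, it satisfies
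\begin{equation}\label{alphabound}
 \|\alpha_a(t)\|\le C\ell_i/\delta .
\end{equation}

\begin{lemma}\label{LemExp}
For $\lambda\ge\delta^{-1/2}$ and $k\ge1$, we have $\E[e^{\lambda(\ell_i+\dots+\ell_{i+k-1})}\mid\G_i]\le e^{Ck\lambda^2\delta}$. In particular,
\begin{equation}\label{run}
 \E\Bigl[\Bigl(\frac{(\ell_i+\dots+\ell_{i+k-1})^k}{k!}\Bigr)^p\Bigm|\G_i\Bigr]^{1/p}\le(C\sqrt\delta)^k .
\end{equation}
\end{lemma}

\begin{proof}
The process $x$ is an It\^o process in $\R^m$ with bounded coefficients. By the exponential martingale inequality, $\E[e^{\lambda\ell_i}|\G_i]\le Ce^{C(\lambda\sqrt\delta+\lambda^2\delta)}$. As $\lambda^2\delta\ge1$, this is the case $k=1$. In general, separate even and odd indices by the Cauchy--Schwarz inequality and condition successively. For \eqref{run}, use $y^k/k!\le\delta^{k/2}e^{y/\sqrt\delta}$.
\end{proof}

\paragraph{Freezing the coefficients.} Fix $i$ and put $s=s_i$. In the rest of this section, $O(\delta^\beta)$ denotes a random variable whose conditional $L^p$ norm given $\G_i$ is at most $C\delta^\beta$, for every $p$. For $\eta\in\Lambda\R^n$, let $\eta\langle t\rangle$ be its pullback under $v\mapsto v^\eps(t)$.

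\begin{lemma}\label{LemFreeze}
For $t\in J_i\cup J_{i+1}$, we have $\|\alpha_a(t)-\eta_a(t)\langle t\rangle\|=O(\delta^{1/2})$, where
\[
 \eta_a(t)=\sum_j\dot w_j^\eps(t)\,\iota_j\vt_a'+\sum_{j,l}\bigl(w_l^\eps(t)-w_l(s)\bigr)\dot w_j^\eps(t)\,\iota_j\nabla_l\vt_a'-\vt_a''
\]
and the forms on the right are evaluated at $x_s$ in the frame $u_s$.
\end{lemma}

\begin{proof}
With $\II$ the second fundamental form, we have the It\^o equations
\[
 \dd x_r=u_r\dd w_r+\tfrac12\operatorname{tr}\II\,\dd r,\qquad\dd u_r=\II(u_r\dd w_r,u_r\,\cdot\,)+(\text{bounded})\,\dd r .
\]
Let $\mathsf p$ be the orthogonal projection onto $T_{x_s}X$, and let $s\le r\le s+3\delta$. As $\II$ takes normal values, $\mathsf p\,\II_{x_r}=O(\delta^{1/2})$. The Burkholder--Davis--Gundy inequality now gives
\begin{align*}
 u_r&=u_s+O(\delta^{1/2}), & \mathsf pu_r&=u_s+O(\delta),\\
 x_r-x_s&=u_s(w_r-w_s)+O(\delta), & \mathsf p(x_r-x_s)&=u_s(w_r-w_s)+O(\delta^{3/2}).
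\end{align*}
Convolving the second line with $\phi_\eps$ and $\dot\phi_\eps$ yields $x^\eps(t)=x_s+u_s(w^\eps(t)-w_s)+O(\delta)$ and
\[
 \dot x^\eps(t)=u_s\dot w^\eps(t)+O(1),\qquad\mathsf p\dot x^\eps(t)=u_s\dot w^\eps(t)+O(\delta^{1/2}),\qquad\dot w^\eps(t)=O(\delta^{-1/2}).
\]
A form $\vt$ on $X$ and its extension $\tilde\vt$ are related at $x_s$ in two ways. First, $\tilde\vt=\mathsf p^*\vt$. Second, $\partial_V\tilde\vt=\nabla_V\vt$ when $V$ and all arguments are tangent; this follows from the first relation and the Gauss formula. Expand $\tilde\vt_a'$ to first order around $x_s$, using the first relation for the constant term and the second for the linear term. For $r_1,r_2,\ldots\in[s,s+3\delta]$ we obtain
\[
 (\tilde\vt_a')_{x^\eps(t)}\bigl(\dot x^\eps(t),u_{r_1}\cdot,u_{r_2}\cdot,\dots\bigr)
 =\bigl(\vt_a'+\nabla_{u_s(w^\eps(t)-w_s)}\vt_a'\bigr)_{x_s}\bigl(u_s\dot w^\eps(t),u_s\cdot,u_s\cdot,\dots\bigr)+O(\delta^{1/2}).
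\]
Similarly, $\tilde\vt_a''$ may be frozen at $x_s$ with error $O(\delta^{1/2})$. Integrating against the probability density $\prod_b\phi_\eps(t-r_b)$ proves the lemma.
\end{proof}

\paragraph{Time ordering of smeared forms.} Define the smoothed sign function by
\[
 \sgn_\eps(t-t')=\iint\phi_\eps(t-r)\,\phi_\eps(t'-r')\sgn(r-r')\,\dd r\,\dd r' .
\]
It vanishes at $0$ and equals $1$ on $[\eps,\infty)$. Since $\dot w^\eps(t)=\int\phi_\eps(t-r)\,\dd w_r$,
\begin{equation}\label{cov}
 \E\bigl[\dot w_j^\eps(\tau_1)\,\dot w_l^\eps(\tau_2)\bigr]=\tfrac12\delta_{jl}\sgn_\eps'(\tau_2-\tau_1).
\end{equation}
The same function appears on the fermionic side:
\begin{equation}\label{smeared}
 \TO(e_I\langle t\rangle)=\cc(e_I),\qquad\TO\bigl(e_I\langle\tau_1\rangle\wedge e_J\langle\tau_2\rangle\bigr)=\sgn_\eps(\tau_2-\tau_1)^{|I\cap J|}\,\cc(e_I)\cc(e_J).
\end{equation}
Indeed, distinct generators anticommute. So the only effect of time ordering is a sign for each $j\in I\cap J$, determined by the order of the two times carrying $e_j$, and these signs are averaged independently.

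\paragraph{Clusters.} For $i\le i'$, let $K_{i,i'}(\vt_1,\dots,\vt_k)$ be the integral of $\TO(\alpha_1(\tau_1)\wedge\dots\wedge\alpha_k(\tau_k))$ over those $\tau_1<\dots<\tau_k<i'\delta$ for which the occupied cells form a run of consecutive cells beginning with $J_i$. Such a run has at most $k$ cells. By \eqref{alphabound} and \eqref{run},
\begin{equation}\label{Kbound}
 \E\bigl[|K_{i,i'}(\vt_1,\dots,\vt_k)|^p\bigm|\G_i\bigr]^{1/p}\le(C\sqrt\delta)^k\qquad\text{for all }k\ge1.
\end{equation}

\begin{lemma}\label{LemCluster}
With the coefficients \eqref{coeff} evaluated at time $s_i$,
\begin{align*}
 K_{i,i'}(\vt_1)&=\sum_{j=1}^nA_j(\vt_1)\int_{J_i}\dot w_j^\eps(t)\,\dd t+\delta A_0(\vt_1)+Z_i+O(\delta^{3/2}),\\
 K_{i,i'}(\vt_1,\vt_2)&=\delta F(\vt_1,\vt_2)+Z_i'+O(\delta^{3/2})\qquad(i<i').
\end{align*}
Here $Z_i$ and $Z_i'$ are $O(\delta)$, are $\G_{i+3}$-measurable, and have conditional mean zero given $\G_i$.
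\end{lemma}

\begin{proof}
By Lemma~\ref{LemFreeze} and \eqref{smeared}, $K_{i,i'}(\vt_1)=\int_{J_i}\cc(\eta_1(t))\dd t+O(\delta^{3/2})$. Put $\Phi(r)=\int_r^\infty\phi_\eps(t-r')\dd r'$. Then $w^\eps(t)-w_s=\int_s^\infty\Phi\,\dd w$ and $\dot w^\eps(t)=-\int_s^\infty\Phi'\dd w$. So the product $(w_l^\eps(t)-w_l(s))\dot w_j^\eps(t)$, which is $O(1)$, has conditional mean $-\delta_{jl}\int_s^\infty\Phi\Phi'=\frac12\delta_{jl}$. This proves the first formula.

For the second, the domain of integration is $\{\tau_1\in J_i,\ \tau_1<\tau_2<(i+1)\delta\}$, of area at most $2\delta^2$. By Lemma~\ref{LemFreeze}, the integrand is
\[
 \sum_{j,l}\dot w_j^\eps(\tau_1)\dot w_l^\eps(\tau_2)\,\TO\bigl((\iota_j\vt_1')\langle\tau_1\rangle\wedge(\iota_l\vt_2')\langle\tau_2\rangle\bigr)+O(\delta^{-1/2}).
\]
The integral of the main term is $O(\delta)$ and $\G_{i+3}$-measurable. It remains to show that its conditional mean is $\delta F(\vt_1,\vt_2)$. By bilinearity we may assume that $\vt_1'=e_I$ and $\vt_2'=e_J$ at $x_s$. Let $k=|I\cap J|$. If $k=0$, then the mean vanishes by \eqref{cov}, and so does $F$. Let $k\ge1$, so that $F=(-1)^{|I|}\cc(e_I)\cc(e_J)$. For $j\in I\cap J$ we have $\cc(e_I)=(-1)^{|I|-1}\cc(\iota_je_I)\cc(e_j)$ and $\cc(e_J)=\cc(e_j)\cc(\iota_je_J)$, whence
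\begin{equation}\label{contract}
 \cc(\iota_je_I)\,\cc(\iota_je_J)=2F .
\end{equation}
For each $\tau_1$, the difference $\tau_2-\tau_1$ runs over an interval containing $(0,\eps)$. By \eqref{cov}, \eqref{smeared} and \eqref{contract}, the conditional mean is
\begin{equation}\label{key}
 \delta\int_0^\eps\tfrac12\sgn_\eps'(r)\cdot k\sgn_\eps(r)^{k-1}\cdot2F\,\dd r=\delta F .\qedhere
\end{equation}
\end{proof}

\begin{remark}\label{RemStrat}
Iterated Stratonovich integrals satisfy \eqref{SDE} with $\frac12\sum_jA_j(\vt_1)A_j(\vt_2)$ in place of $F(\vt_1,\vt_2)$. By \eqref{contract}, this equals $kF$ for monomials with $k$ common indices. It is what \eqref{key} would give without the factor $\sgn_\eps^{k-1}$, that is, if we smoothed the loop but not its tangent vectors. The difference survives the supertrace. On a flat two-torus, take $\vt_1=\vt_2=e_1\wedge e_2$ and $\vt_3=\dd t\wedge e_1\wedge e_2$. Then $F(\vt_1,\vt_2)=-\frac14$, $k=2$ and $h=\pm1$, so the two supertraces differ by $\pm\frac18$ at almost every loop.
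\end{remark}

\section{The Main Theorem}\label{SecMain}

We first sum the cluster estimates along a Brownian path, and then close the path to a loop.

\paragraph{Open paths.} In the setting of \S\ref{SecContact}, fix $\vt_1,\vt_2,\dots$ and put
\[
 Y^\eps_j(N)=\int_{0\le\tau_1<\dots<\tau_N<j\delta}\TO\bigl(\alpha_1(\tau_1)\wedge\dots\wedge\alpha_N(\tau_N)\bigr)\dd\tau .
\]
By convention, $Y^\eps_j(0)=1$ for all $j$, and $Y^\eps_j(N)=0$ for $j\le0$, $N\ge1$. We abbreviate $Y_t(N)=Y_t(\vt_1,\dots,\vt_N)$.

\begin{proposition}\label{PropOpen}
There are constants $C_*$ and $C_N$ such that for $0\le j\le L$,
\begin{align}
 \|Y_j^\eps(N)\|_p&\le(C_*/z)^Ne^{z^2j\delta}\qquad\text{whenever }1\le z\le\delta^{-1/2},\label{open1}\\
 \|Y_j^\eps(N)-Y_{j\delta}(N)\|_p&\le C_N\sqrt\delta .\label{open2}
\end{align}
\end{proposition}

\begin{proof}
Sort the configurations $\tau$ by their last maximal run of occupied cells. If it begins with $J_i$ and contains $k$ times, the other times range freely below $(i-2)\delta$. The corresponding forms are supported before $s_i$, and those of the run after $s_i$. Lemma~\ref{LemT}(ii) gives
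\begin{equation}\label{renewal}
 Y_j^\eps(N)=\sum_{k=1}^N\sum_{i=1}^jY_{i-2}^\eps(N-k)\,K_{i,j}(\vt_{N-k+1},\dots,\vt_N),
\end{equation}
and $Y^\eps_{i-2}(N-k)$ is $\G_i$-measurable. We will use that
\begin{equation}\label{Burk}
 \Bigl\|\sum_iD_i\Bigr\|_p\le C\Bigl(\sum_i\|D_i\|_p^2\Bigr)^{1/2}
\end{equation}
if $D_i$ is $\G_{i+3}$-measurable with $\E[D_i|\G_i]=0$. This is Burkholder's inequality, applied to each residue class of $i$ modulo $3$.

We prove \eqref{open1} by induction on $N$, the case $N=0$ being trivial. The induction hypothesis gives $\|Y^\eps_{i-2}(N-k)\|_p\le(C_*/z)^{N-k}e^{z^2(i-1)\delta}$ for $i\ge1$. Note that $\delta\sum_{i=1}^je^{b(i-1)\delta}\le e^{bj\delta}/b$ for $b>0$. By Lemma~\ref{LemCluster} and \eqref{Kbound}, $K_{i,j}(\vt_N)$ is the sum of its conditional mean, of size at most $C\delta$, and a centered term of size $C\sqrt\delta$. By \eqref{Burk}, the terms with $k=1$ in \eqref{renewal} contribute at most
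\[
 C(z^{-2}+z^{-1})(C_*/z)^{N-1}e^{z^2j\delta}\le\frac{2C}{C_*}\,(C_*/z)^Ne^{z^2j\delta}.
\]
By \eqref{Kbound}, the terms with a given $k\ge2$ contribute at most
\[
 \frac{(C\sqrt\delta)^k}{\delta z^2}\,(C_*/z)^{N-k}e^{z^2j\delta}=(C/C_*)^k\,(z\sqrt\delta)^{k-2}\,(C_*/z)^Ne^{z^2j\delta}.
\]
Since $z\sqrt\delta\le1$, the induction closes once $C_*$ is large compared with $C$.

We also prove \eqref{open2} by induction; constants may now depend on $N$. By \eqref{open1} with $z=1$, all $Y^\eps_i$ are bounded in $L^p$. In \eqref{renewal}, the terms with $k\ge3$ have total norm at most $CL\delta^{3/2}=C\sqrt\delta$. The same holds for the error terms of Lemma~\ref{LemCluster} and for the single term with $k=2$, $i=j$. By \eqref{Burk}, the terms containing $Z_i$ or $Z_i'$ have total norm at most $C(L\delta^2)^{1/2}=C\sqrt\delta$. Up to $C\sqrt\delta$, we are left with
\begin{equation}\label{Riemann}
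 \sum_{l=1}^n\int\sum_{i=1}^j\zeta_i(r)\,Y^\eps_{i-2}(N-1)A_l\,\dd w_l(r)+\delta\sum_{i=1}^j\bigl(Y^\eps_{i-2}(N-1)A_0+Y^\eps_{i-2}(N-2)F\bigr).
\end{equation}
Here $\zeta_i(r)=\int_{J_i}\phi_\eps(t-r)\dd t$, and the coefficients $A_l(\vt_N)$, $A_0(\vt_N)$, $F(\vt_{N-1},\vt_N)$ in the $i$-th term are evaluated at time $s_i$. The function $\zeta_i\ge0$ is supported in $[s_i,s_{i+2}]$, so the integrand is adapted. The sum $\sum_{i=1}^j\zeta_i$ is at most one, and equals $1_{[0,j\delta]}$ outside a set of measure $2\delta$. The coefficients are bounded, and both they and $Y_t$ are $\frac12$-H\"older in $t$ with values in every $L^p$. By the induction hypothesis and the Burkholder--Davis--Gundy inequality, \eqref{Riemann} is therefore within $C\sqrt\delta$ of the integral of \eqref{SDE} over $[0,j\delta]$.
\end{proof}

\paragraph{Closing the loop.} We return to the measure $\W$ and the form $\Theta$ of \eqref{Theta}. The cells $J_1,\dots,J_L$ now partition $\T$.

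\begin{proposition}\label{PropLoop}
For $N\ge1$, we have $\|\TO(\Theta)\|_{L^p(\W)}\le C^NN^{-N/2}$ and $\|\TO(\Theta)-Y_1(N)\|_{L^p(\W)}\le C_N\sqrt\eps$.
\end{proposition}

\begin{proof}
Suppose first that $N>L/8$, and put $\lambda=\sqrt{8N}\ge\delta^{-1/2}$. By \eqref{alphabound},
\[
 |\TO(\Theta)|\le\frac{C^N(\ell_1+\dots+\ell_L)^N}{N!}\le C^N\lambda^{-N}e^{\lambda(\ell_1+\dots+\ell_L)} .
\]
Split the exponent into two halves, each depending on an arc of length $\frac12+\delta$. By the Cauchy--Schwarz inequality, \eqref{arc} and Lemma~\ref{LemExp}, the exponential has $L^p$ norm at most $Ce^{C\lambda^2}\le C^N$. This is the first bound. The second follows in this range by enlarging $C_N$, since $\eps\geq\delta/2>1/16N$ and $Y_1(N)\in L^p(\W)$.

Now let $N\le L/8$. Cut the circle at $0$ and $\frac12$. For $\tau\in\Delta_N$, consider the four maximal runs of occupied cells that extend forward from $J_1$, backward from $J_{L/2}$, forward from $J_{L/2+1}$ and backward from $J_L$. They may be empty, and they are disjoint because $N\le L/8$. Suppose that they consist of $m_1,\dots,m_4$ cells and contain $k_1,\dots,k_4$ times, so that $m_r\le k_r$. Suppose that $N'$ further times lie in the first half and $N''$ in the second. There are at most $(N+1)^{10}\le C^N$ choices of these data.

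For fixed data, the $N'$ times range freely over the cells with indices $m_1+2,\dots,L/2-m_2-1$, and similarly for the $N''$ times. The corresponding part of $\Theta$ is thus a product
\[
 \theta_1\wedge\beta'\wedge\theta_2\wedge\theta_3\wedge\beta''\wedge\theta_4 ,
\]
where $\theta_r$ comes from the $r$-th run. The forms $\beta'$ and $\beta''$ are supported in disjoint subintervals of $(0,1)$, and the $\theta_r$ are supported outside these. By Lemma~\ref{LemT}(iii), applied twice, and (i), the time ordering of the product has norm at most
\[
 C\,|\TO(\beta')|\,|\TO(\beta'')|\prod_{r=1}^4\|\theta_r\| .
\]
Apply H\"older's inequality to these six factors, and \eqref{arc} to each of them. By \eqref{alphabound} and \eqref{run}, $\|\theta_r\|$ has $L^{6p}$ norm at most $C(C\sqrt\delta)^{k_r}$. Up to a shift of time and of the indices $a$, the factors $\TO(\beta')$ and $\TO(\beta'')$ are of the form $Y^\eps_j(N')$ and $Y^\eps_j(N'')$. We estimate them by \eqref{open1} with $z=\sqrt N\le\delta^{-1/2}$. With $k=k_1+\dots+k_4$, the $L^p$ norm of the term is at most
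\begin{equation}\label{term}
 C^N\delta^{k/2}\,N^{-(N'+N'')/2}\,e^N\le(Ce)^NN^{-N/2}.
\end{equation}
Summing over the data gives the first bound.

For fixed $N$, \eqref{term} shows that the terms with $k\ge1$ have norm at most $C_N\sqrt\delta$. The terms with $k=0$ add up to $\sum_{N'+N''=N}\TO(\beta')\TO(\beta'')$, where the times range over $[\delta,\frac12-\delta)$ and $[\frac12+\delta,1-\delta)$. By \eqref{open2} and \eqref{arc}, we may replace the two factors by $Y_{\delta,\frac12-\delta}$ and $Y_{\frac12+\delta,1-\delta}$, with error $C_N\sqrt\delta$ in $L^{2p}$. By \eqref{Chen}, we may then replace them by $Y_{0,\frac12}$ and $Y_{\frac12,1}$ with the same error. A last use of \eqref{Chen} identifies the sum with $Y_1(N)$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{ThmB}]
We may assume $p\ge2$. By Thm.~\ref{ThmA} and \eqref{Theta},
\[
 q_\eps(\rho(\vt_1,\dots,\vt_N))=1_{\mathcal U_\eps}\str(\TO(\Theta)h).
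\]
As $|h|=1$ and $N!\le N^N$, Prop.~\ref{PropLoop} gives \eqref{B1}; the case $N=0$ is trivial. Outside $\mathcal U_\eps$, some $\ell_i$ exceeds a fixed constant $r_0>0$. By Lemma~\ref{LemExp} and \eqref{arc}, this set has measure at most $CLe^{-r_0/\sqrt\delta}$. By H\"older's inequality, we may therefore drop $1_{\mathcal U_\eps}$ with error $C_N\sqrt\eps$, and \eqref{B2} follows from Prop.~\ref{PropLoop}. For an entire chain, each term converges by \eqref{B2}, and \eqref{B1} provides a summable majorant that is independent of $\eps$.
\end{proof}

\paragraph{The Chern character.} Let $\mathsf D=\sum_j\cc(e_j)\nabla_j$ be the Dirac operator on the real spinor bundle, whose fiber is $\Cl_n$. With our scaling, $H=\mathsf D^2=\frac12\nabla^*\nabla+\frac18\mathrm{scal}$. Put
\[
 F(\vt)=\cc(\dd\vt')-[\mathsf D,\cc(\vt')]-\cc(\vt''),
\]
with the graded commutator. Let $F(\vt_1,\vt_2)$ be as in \eqref{coeff}, and let $F$ vanish on longer words. The Chern character of \cite{GL} is $\Ch(\vt_1,\dots,\vt_N)=\Str k_1(\vt_1,\dots,\vt_N)$, where
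\begin{equation}\label{Ch}
 k_t(\vt_1,\dots,\vt_N)=\sum_{I_1,\dots,I_M}\int_{t\Delta_M}e^{-\tau_1H}F(\vt_{I_1})\,e^{-(\tau_2-\tau_1)H}\cdots F(\vt_{I_M})\,e^{-(t-\tau_M)H}\dd\tau .
\end{equation}
The sum runs over the partitions of $\{1,\dots,N\}$ into consecutive intervals. We use the signs of \cite[\S1]{GM}, with $\omega_0=1$ there, and the real supertrace as in \cite{HL2}. Thus $\Str$ is the integral of $\str$ of the kernel over the diagonal, which is a constant multiple of the trace against the Clifford volume element. The remaining step is a Feynman--Kac formula of the kind proved in \cite{GM}; we include the short argument.

\begin{proof}[Proof of Cor.~\ref{CorC}]
From $\cc(e_j)\cc(\eta)=\cc(e_j\wedge\eta)-\frac12\cc(\iota_j\eta)$ and $[\cc(e_j),\cc(\eta)]=-\cc(\iota_j\eta)$ we get
\[
 F(\vt)=\sum_{j=1}^nA_j(\vt)\nabla_j+A_0(\vt).
\]
Let $x$ be a Brownian motion started at $y$, let $\mathcal E_t=\exp(-\frac18\int_0^t\mathrm{scal}(x_r)\dd r)$, and for smooth spinors $f$ define
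\[
 \hat k_t(N)f(y)=\E_y\bigl[\mathcal E_t\,\tilde u_0\,Y_t(N)\,\tilde u_t^{-1}f(x_t)\bigr].
\]
The process $\mathcal E_s\tilde u_s^{-1}(e^{-(t-s)H}f)(x_s)$ is a martingale with differential $\sum_j\mathcal E_s\tilde u_s^{-1}(\nabla_je^{-(t-s)H}f)(x_s)\,\dd w_j$. Multiply it by $Y_s(N)$ and apply It\^o's product rule with \eqref{SDE}. This gives $\hat k_t(0)=e^{-tH}$ and
\[
 \hat k_t(N)=\int_0^t\bigl(\hat k_s(N-1)F(\vt_N)+\hat k_s(N-2)F(\vt_{N-1},\vt_N)\bigr)e^{-(t-s)H}\dd s .
\]
Iterating, we find that $\hat k_t(N)$ is the operator \eqref{Ch}.

By \eqref{Chen} and the Markov property, $k_1(\vt_1,\dots,\vt_N)=\sum_{a=0}^Nk_{1/2}(\vt_1,\dots,\vt_a)\,k_{1/2}(\vt_{a+1},\dots,\vt_N)$. Each factor has the kernel
\[
 p_{1/2}(y,y')\,\E_y\bigl[\mathcal E_{1/2}\,\tilde u_0Y_{1/2}\tilde u_{1/2}^{-1}\bigm|x_{1/2}=y'\bigr],
\]
which is square-integrable. So the supertrace of each product is the integral over $X\times X$ of $\str$ of the product of the two kernels. The two bridges concatenate to a loop with law $\W$, for which $\tilde u_1^{-1}=h\tilde u_0^{-1}$. Hence
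\[
 \Ch(\vt_1,\dots,\vt_N)=\int\str\bigl(Y_1(\vt_1,\dots,\vt_N)h\bigr)\,\mathcal E_1\,\dd\W .
\]
Since $\mathcal E_1$ is bounded, the corollary follows from Thm.~\ref{ThmB} with $p=1$.
\end{proof}

\end{document}
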